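\documentclass[prl,aps,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Corr}{\mathcal{C}}
\newcommand{\Tmat}{\mathcal{T}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Bal}{\mathcal{B}}
\newcommand{\tth}{t_{\rm Th}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact quasilocalization laws for charge-conserving circuits with East constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral and transport time scales of the $U(1)$ East random circuit, whose dynamics was conjectured from numerics to be slower than any power law. We prove upper and lower bounds that match to leading order in the exponent. The Thouless time of an open chain of length $L$ is $\exp[(\ln L)^2/(4\ln2)]$. At infinite temperature, charge spreads over a distance $\sigma(t)=\exp\sqrt{8\ln2\,\ln t}$, and the return probability decays as $\sigma(t)^{-1/2}$. The Thouless time is therefore the \emph{square} of the time in which charge spreads over a distance $L$. Above the freezing density, $\rho_c$, the diffusion constant vanishes as $\exp[-\ln^2(\rho-\rho_c)/(2\ln2)]$. The same laws, with the same constants, govern the freezing transition of East constraints of every range.
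\end{abstract}

\maketitle

\noindent\emph{Introduction.---}\,
In a chaotic quantum system with a conserved charge, the onset of random-matrix spectral statistics is expected to wait for the charge to cross the system \cite{Gharibyan}. Random unitary circuits make this expectation concrete. After averaging, the onset time, or Thouless time, is set by the gap of a classical Markov process \cite{Friedman,Moudgalya}. Singh, Ware, Vasseur and Friedman \cite{SWVF} showed that the same process generates the charge correlator, and simulated it for several kinetic constraints. One of these, the $U(1)$ East constraint, appeared neither to localize charge nor to have a finite dynamical exponent. Its apparent exponent drifted as $z(t)\sim\log t$, and two ways of measuring it disagreed. They called this behavior quasilocalized.

The static properties of this model are now well understood. It is the first of a family of constraints of range $r$ \cite{Brighi}, each with a freezing transition at density $\rho_c=1/(r+1)$ \cite{WangYang,Aditya}. For $r=1$, the infinite-temperature state sits exactly at the transition. Less is known about the dynamics. Simulations show diffusion well above $\rho_c$ \cite{WangYang}, and critical correlators of the Hamiltonian version have been fitted by size-stretched exponentials \cite{Aditya}. Other work treats coupling to a boundary bath \cite{SlowFrag} and biased hopping \cite{Zahra}. The analytic bound of Ref.~\cite{McCarthy} for the related Fredkin constraint is a power law. To our knowledge, quasilocalization has not been proved, and its functional form has not been identified.

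In this Letter we prove quasilocalization and find its form, including the constants, for every $r$. Two of our tools come from the nonconserving East model of glasses \cite{SollichEvans,AldousDiaconis}. They are the bottleneck of Chleboun, Faggionato and Martinelli, built by deleting vacancies in order of their spacing \cite{CFM}, and the bisection method of Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT}. The new step is to apply them to a \emph{tilted} height field, whose records obey an East rule and whose barriers are purely entropic.

\noindent\emph{Models.---}\,
Each site is occupied ($\bullet$) or empty ($\circ$). Sites $x$ and $x+1$ may be exchanged if at least one of the sites $x-r,\dots,x-1$ is occupied. On an open chain, missing sites count as empty. For $r=1$ the only move is ${\bullet}{\bullet}{\circ}\leftrightarrow{\bullet}{\circ}{\bullet}$, which is the model of Ref.~\cite{SWVF} up to reflection.

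A gate applies a Haar-random unitary to each pair of configurations related by an allowed exchange. Its averaged action on diagonal operators is the projector \cite{SWVF}
\begin{equation}
T_x=1-\tfrac12\,c_x\,(1-{\rm SWAP}_{x,x+1}),
\end{equation}
where $c_x\in\{0,1\}$ is the constraint. Gates applied at independent Poisson times give the evolution $e^{-tH}$, where
\begin{equation}
H=\sum_x(1-T_x)
\end{equation}
is a Rokhsar-Kivelson Hamiltonian. A brickwork circuit gives instead $\Tmat^t$, where the transfer matrix, $\Tmat$, contains each $T_x$ once, in $r+2$ layers.

\noindent\emph{Spectral rigidity and transport correlators.---}\,
Following Ref.~\cite{SWVF}, we set $\tth=1/\Delta$, where $\Delta$ is the smallest nonzero eigenvalue of $H$, here on an open chain of $L$ sites. Let $\Corr(x,t)$ be the connected charge correlator of the infinite chain in the product state of density $\rho$, normalized so that $\sum_x\Corr(x,t)=1$. Define
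\begin{equation}
\sigma^2(t)=\sum_xx^2\,\Corr(x,t),\qquad D(\rho)=\lim_{t\to\infty}\frac{\sigma^2(t)}{2t}.
\end{equation}
We write $\simeq$ when the ratio of the two sides tends to one. For every fixed $r\ge1$ we prove
\begin{align}
\ln\tth&\simeq\frac{(\ln L)^2}{4\ln2}, &&L\to\infty,\label{eq:gap}\\
\ln\sigma(t)&\simeq\sqrt{8\ln2\,\ln t}, &&\rho=\rho_c,\ t\to\infty,\label{eq:sigma}\\
\ln\Corr(0,t)&\simeq-\sqrt{2\ln2\,\ln t}, &&\rho=\rho_c,\ t\to\infty,\label{eq:return}\\
\ln D(\rho)&\simeq-\frac{\ln^2(\rho-\rho_c)}{2\ln2}, &&\rho\downarrow\rho_c.\label{eq:D}
\end{align}
These statements refer to $H$. Equations \eqref{eq:sigma} and \eqref{eq:D} also hold for the brickwork circuit, with $\Corr$ averaged over the origin and $D$ either the upper or the lower limit. The next two sections explain the mechanism. The proofs are in the Supplement.

\noindent\emph{Thouless time.---}\,
Draw a configuration as a path, $h(x)$, that rises by $r$ at a particle and falls by one at a hole. At $\rho_c$ this is an unbiased random walk. The moves conserve its running minimum. The nonnegative paths with a given endpoint form a single sector, and every sector is a product of such blocks.

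Within a block, a zero of $h$ can be created or destroyed only if there is another zero $r+1$ sites to its left. This is the rule of the nonconserving East model. To place an isolated zero at distance $2^J$, the system must pass through a state with a hierarchy of zeros, at spacings of roughly $1,2,4,\dots,2^J$. A nonnegative walk returns to zero on the scale $2^j$ with probability of order $2^{-j/2}$. The hierarchy therefore has probability about
\begin{equation}
\prod_{j\le J}2^{-j/2}\approx2^{-J^2/4}.\label{eq:flat}
\end{equation}
Setting $2^J=L$ gives Eq.~\eqref{eq:gap}. A bisection argument shows that no sector has a higher barrier. The result is not due to an exponentially rare sector: it holds in each sector of nonnegative paths ending at height $O(\sqrt L)$.

\noindent\emph{Two-point correlations.---}\,
In the bulk there is no floor, and charge can move without any particular level being reached. To relax a region of size $\xi=2^J$, its valleys need only be shifted by about $\sqrt\xi$. A valley can be altered from a lower point on its left, and each such step uses up part of this height difference. The allowance is thus a slope, $s\approx\xi^{-1/2}$. On the scale $2^j$, the path must come within $s2^j$ of the relevant level, or hit it exactly if $s2^j<1$. Equation \eqref{eq:flat} becomes
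\begin{equation}
\prod_{j\le J}\frac{1+s2^j}{2^{j/2}}\approx2^{-J^2/8}.\label{eq:tilt}
\end{equation}
Equating this to $1/t$ gives Eq.~\eqref{eq:sigma}. At that time a fraction $\xi^{-1/2}$ of the sites are holes that have not yet moved, namely those at which the path reaches a new minimum on the scale $\xi$. They dominate the return probability, Eq.~\eqref{eq:return}. Above the transition the path has a mean slope proportional to $\rho-\rho_c$. This ends the hierarchy at $\xi\approx(\rho-\rho_c)^{-2}$ and gives Eq.~\eqref{eq:D}.

\noindent\emph{Discussion.---}\,
The $U(1)$ East circuit is quasilocalized, but it is faster than the numerics suggested. A drift $z(t)\sim\log t$ would make $\sigma$ a power of $\log t$, whereas we find $\ln t/\ln\sigma\simeq\sqrt{\ln t/(8\ln2)}$. The corresponding exponent for the return probability is asymptotically twice as large, which agrees in sign with the discrepancy seen in Ref.~\cite{SWVF}. We have not determined the subleading terms, which may be large at accessible times.

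Our results also limit the correspondence between spectral and transport times. If $t_{\rm tr}$ is the time at which $\sigma=L$, then
\begin{equation}
\tth=t_{\rm tr}^{\,2+o(1)} .
\end{equation}
Both times derive from the same $H$, but they probe different barriers, Eqs.~\eqref{eq:flat} and \eqref{eq:tilt}. Equation \eqref{eq:D} has exactly the form of the gap of the nonconserving East model \cite{CMRT}, with $\rho-\rho_c$ in place of the vacancy density. Our methods do not determine the Fredkin exponent of Ref.~\cite{SWVF}, and they do not address noiseless Hamiltonian evolution.

\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bf Supplemental Material}
\end{center}

Section 1 collects the tools. Section 2 constructs almost conserved quantities, which bound the time scales from below. Section 3 proves a Poincar\'e inequality, which bounds them from above. Section 4 derives Eqs.~\eqref{eq:gap}--\eqref{eq:D}.

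The letter $C$ denotes a large constant that may change between occurrences. It depends on $r$, and in Sec.~3 also on a parameter $\epsilon$. Probabilities and norms refer to the product measure, at density $\rho_c$ unless we say otherwise.

\section*{1. PATHS, SECTORS AND A VARIATIONAL PRINCIPLE}

\subsection*{1.1. Sectors}

Let $\eta_x=r$ at a particle and $\eta_x=-1$ at a hole, and let $h(x)-h(x-1)=\eta_x$. Paths with $h(0)=0$ live on the lattice $h(x)+x\in(r+1)\mathbb Z$. With $\eta^x$ the configuration after exchanging $x$ and $x+1$, the Dirichlet form is
\begin{equation}
\Dir(f)=\langle f,Hf\rangle=\frac14\sum_x\Ex\big[c_x\,|f(\eta^x)-f(\eta)|^2\big].
\end{equation}
The Dirichlet form of an interval keeps only the moves that take place in it and are facilitated from within it.

A move at $x$ changes only $h(x)$, by $r+1$. Since one of the $r$ sites before $x$ is occupied,
\begin{equation}
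h(x)\ge h(x-r-1)\quad\text{both before and after the move.}\label{eq:east}
\end{equation}
Likewise, $h(x)$ is at least the height just before the facilitating particle. Hence the moves of an interval conserve the running minimum of $h$, measured from the left end of the interval.

We recall the resulting sector structure \cite{WangYang,Aditya}. A hole at a strict running minimum never moves. It is preceded by $r$ empty or missing sites, so no particle facilitates across it. These holes cut the chain into independent blocks, each belonging to a set $\Bal(n,\kappa)$ of nonnegative paths of $n$ steps from height $0$ to height $\kappa$.

Each $\Bal(n,\kappa)$ is connected. To see this, move its $P$ particles to the right until none can move. A facilitated particle then belongs to an unbroken row of particles reaching the right end. The particles before that row are at least $r+1$ apart. Nonnegativity now forces the $i$th particle to sit at $\min\{(r+1)(i-1)+1,\,n-P+i\}$, so the final state is unique. A sector is therefore specified by the running minimum and the final height.

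\subsection*{1.2. Random bridges}

A \emph{bridge} is a uniformly random path with fixed endpoints, and its \emph{chord} is the straight line joining them. We use four facts.

\emph{(F1) Cycle lemma} \cite{DM}. If $w$ real numbers, each at most $r$, have sum $S>0$, then at least $S/r$ of their $w$ cyclic shifts have all partial sums positive. For integers, at most $S$ shifts do. Indeed, in the periodic extension the future minimum of the partial sums grows by $S$ per period. It grows exactly at the starting points of these shifts, each time by at most $r$, and by at least one for integers.

Consider a bridge of $w$ steps that rises by $d\ge1$. If $0\le sw\le d/2$, it stays strictly above the line of slope $s$ through its starting point with probability at least $d/(2rw)$. It stays weakly above its starting height with probability at most $(r+1)^2d/w$, as one sees by prepending a particle. By reversal, a bridge that falls by $d$ stays strictly above its final height until the last step with probability at least $d/(rw)$.

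\emph{(F2) Monotonicity.} A bridge conditioned to lie above a floor increases stochastically when the floor or the endpoints are raised. This follows from the order-preserving coupling of unconstrained single-height updates \cite{Wilson}.

\emph{(F3) Concentration.} Condition a bridge of at most $n$ steps to lie above a floor that is below its chord. Its maximal distance from the chord exceeds $\beta$ with probability at most $Ce^{-\beta^2/(Cn)}$.

Without a floor, this is the maximal inequality for sampling without replacement \cite{Serfling}. With a floor, downward deviations are less likely by (F2). For upward deviations, raise both endpoints by about $\beta/2$ and use (F2). For $\beta\ge C\sqrt n$, the raised unconditioned bridge clears the floor with probability at least $1/2$, so conditioning costs at most a factor of two.

\emph{(F4) Contraction.} Consider a bridge from $(0,0)$ to $(b,z)$ above the line $sx$, and let $0<c<b$. Raising $z$ by $d$ raises the mean of $h(c)$ by at most $dc/b$.

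Indeed, given $h(x\pm1)$, the mean of $h(x)$ is their average, plus $(r+1)/2$ if the floor forbids the lower of two possible values. The latter event is $\max\{h(x-1)-1,\,h(x+1)-r\}<sx$, and by (F2) it becomes less likely as $z$ grows. The difference of the two mean profiles is therefore convex. It equals $0$ at $x=0$ and $d$ at $x=b$, which gives the claim.

\subsection*{1.3. Variational principle}

Let $Q_t(f)=\langle f,(1-e^{-tH})f\rangle$, or $Q_t(f)={\rm Re}\langle f,(1-\Tmat^t)f\rangle$ for the brickwork circuit. In both cases,
\begin{equation}
W_t(f)/C\le Q_t(f)\le4W_t(f),\qquad W_t(f)\equiv\inf_g\big\{\|f-g\|^2+t\,\Dir(g)\big\}.\label{eq:var}
\end{equation}
In continuous time, $W_t(f)=\langle f,tH(1+tH)^{-1}f\rangle$, and Eq.~\eqref{eq:var} follows from the spectral theorem.

For the circuit, $Q_t$ is a nonnegative quadratic form, bounded by $2\|f\|^2$. Also, $2Q_t(f)$ is the sum of the nonnegative terms $\|f-\Tmat^tf\|^2$ and $\|f\|^2-\|\Tmat^tf\|^2$. Let $P_i$ be the successive gates in $\Tmat^t$, and put $g_0=g$ and $g_i=P_ig_{i-1}$. As in the quantum union bound \cite{Gao},
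\[
Q_t(g)={\rm Re}\sum_i\big\langle(1-P_i)g,\,(1-P_i)g_{i-1}\big\rangle\le\sqrt{t\,\Dir(g)}\,\sqrt{2Q_t(g)} .
\]
Thus $Q_t(g)\le2t\Dir(g)$, which gives the upper bound.

The detectability lemma \cite{AAV} states that $\Dir(\Tmat g)\le\nu^2(\|g\|^2-\|\Tmat g\|^2)$ if each projector commutes with all but $\nu$ others. Summing over time, some $g=\Tmat^{t'}f$ with $1\le t'\le t$ has $t\Dir(g)\le CQ_t(f)$. Moreover, $\|g-\Tmat^tf\|^2\le2Q_{t-t'}(g)\le4t\Dir(g)$ and $\|f-\Tmat^tf\|^2\le2Q_t(f)$. This gives the lower bound.

We apply Eq.~\eqref{eq:var} on a ring of $L$ sites to $f_k=L^{-1/2}\sum_xe^{ikx}\eta_x$, with $k\neq0$. At fixed $t$, correlations decay exponentially with distance, uniformly in $L$. Taking $L\to\infty$ and then $k\to0$,
\begin{equation}
Q_t(f_k)/k^2\to\tfrac12\,{\rm Var}(\eta_0)\,\sigma^2(t).\label{eq:smallk}
\end{equation}

\section*{2. ALMOST CONSERVED QUANTITIES}

Fix a large integer $J$, and set $\ell=2^J$ and $G=3J^2$. Let $N\ge J^3\sqrt\ell$ and $\Lambda$ be integers. We consider a window of $(r+1)\Lambda$ sites.

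\subsection*{2.1. Records of the tilted path}

For $0\le i\le\Lambda$, define
\begin{equation}
y(i)=\frac{h\big((r+1)i\big)}{r+1},\qquad u(i)=i-Ny(i).
\end{equation}
The walk $y$ has independent, centered steps in $\{-1,\dots,r\}$. A step equals $-1$ with probability $(r/(r+1))^{r+1}\ge1/4$.

Call $i$ a \emph{record} if $u(i)>u(i')$ for all $0\le i'<i$. We identify a record with its \emph{label}, $q=u(i)$, and call $Y(q)=y(i)$ its \emph{level}. If no record has label $q$, we set $Y(q)=\infty$. A record's position is $q+NY(q)$.

Consider a move that changes $y(i)$, with $i\ge1$, and call its two configurations low and high. By Eq.~\eqref{eq:east}, $u(i)\le u(i-1)+1$ in the low configuration and $u(i)\le u(i-1)$ in the high one. The records differ only if $i$ is a record in the low configuration. In that case $y(i)=y(i-1)$, and the label of $i$ is $q_0=1+\max_{i'<i}u(i')$.

Records with other labels are unaffected. The record with label $q_0-1$ lies at or before $i-1$. In the high configuration, a record with label $q_0$ can only lie after $i$. Hence
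\begin{equation}
\text{the move changes $Y$ only at $q_0$, and}\quad Y(q_0-1)\le Y_{\rm low}(q_0)<Y_{\rm high}(q_0).\label{eq:rule}
\end{equation}
This is an East rule on the axis of labels.

\subsection*{2.2. Pruning}

We now adapt the deterministic dynamics of Ref.~\cite{CFM}. Initially all records are alive. At stage $d=1,\dots,\ell$, simultaneously kill every living $q$ for which $q-d$ is alive and $Y(q-d)\le Y(q)$. The records alive after stage $\ell$ are the \emph{survivors}. By construction,
\begin{equation}
\text{if $p<q$ are alive after stage $d$ and $Y(p)\le Y(q)$, then $q-p>d$.}\label{eq:spacing}
\end{equation}

A \emph{chain} is a sequence of records, read either rightward or leftward, with two properties. Its levels are nondecreasing from left to right. Its \emph{gaps}, the differences between successive labels, are at most $\ell$ and are nondecreasing in the order of reading.

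\emph{Claim.} If a move of type \eqref{eq:rule} changes the survivors, then the low configuration contains a leftward chain from $q_0-1$ and a rightward chain from $q_0$ whose gaps, taken together, satisfy
\begin{equation}
1+\sum_{\text{gaps }g\le d}g>d\qquad\text{for all }0\le d\le\ell.\label{eq:doubling}
\end{equation}

\emph{Proof.} Labels below $q_0$ are pruned identically in the two configurations. The leftward chain consists of $q_0-1$, its killer, that record's killer, and so on. Each gap is the stage of the corresponding killing, so the gaps are nondecreasing.

The label $q_0$ is dead after stage one in both configurations. Call a label \emph{disputed} after a given stage if it is alive in exactly one configuration. Suppose that $q>q_0$ first becomes disputed at stage $d$. Then $Y_{\rm low}(q-d)\le Y(q)$. Moreover, either $q-d=q_0$ and $d=1$, or $q-d>q_0$ is disputed after stage $d-1$. Tracing back from a disputed survivor gives a rightward chain from $q_0$. Each member after $q_0$ is disputed from the stage equal to its incoming gap until just before the stage equal to its outgoing gap. The last member remains disputed through stage $\ell$.

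Given $d\ge1$, follow both chains through all their gaps of size at most $d$. The left end is alive after stage $d$ in both configurations, and the right end is alive in one. Equation \eqref{eq:spacing} then gives Eq.~\eqref{eq:doubling}. The case $d=0$ is trivial. $\square$

\subsection*{2.3. Probability of the bottleneck}

Call a configuration \emph{bad} if it contains a chain with $G$ gaps, or a pair of chains as in the Claim. We show that
\begin{equation}
\Prob(\text{bad})\le\Lambda\,e^{CJ\ln J}\prod_{j=0}^J\Big(2^{-j/2}+\frac{2^{j/2}}N\Big).\label{eq:bad}
\end{equation}

\emph{a. One chain.---} Continue the walk beyond the window. Since $u$ has positive drift, its records cut it into independent, identically distributed pieces. Fix the ordinal number of a record, a direction, and powers of two $\gamma_1\le\dots\le\gamma_m\le\ell$, with $m\le G$. We claim that a chain from this record, with $i$th gap in $[\gamma_i,2\gamma_i)$ for each $i$, exists with probability at most $\prod_iw(\gamma_i)$, where
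\[
w(\gamma)=\Prob\big(y(i)-y(0)\ge-2G\gamma/N\ \text{ for all } i\le\gamma\big).
\]

Read the pieces in the chosen direction, padding with independent pieces if they run out. Group them greedily, so that the $i$th group is the shortest next run of pieces with duration at least $\gamma_i$. The groups are independent, and each is distributed as an initial run of pieces of a fresh walk.

Two records with $p<q$ and $Y(p)\le Y(q)$ are at least $q-p$ apart in position. By induction, if the chain exists, the $i$th group ends no later than its $i$th gap does. The label then changes by at most $2G\gamma_i$ across that group. For a fresh walk, this implies $u(i')-u(0)\le2G\gamma_i$ for all $i'\le\gamma_i$, an event of probability at most $w(\gamma_i)$. This proves the claim. The two chains of a pair use disjoint pieces, so their bounds multiply.

A centered walk with bounded steps stays above $-d$ for $\gamma$ steps with probability at most $C(1+d)/\sqrt\gamma$. Therefore
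\begin{equation}
w(\gamma)\le C\big(\gamma^{-1/2}+G\gamma^{1/2}/N\big),\qquad w(\gamma)\le3/4.\label{eq:w}
\end{equation}
For the second bound, note that if $2G\gamma<N$ the first step cannot be $-1$. Otherwise the first bound is at most $CG\sqrt\ell/N\le C/J$.

\emph{b. Union bound.---} There are at most $\Lambda+1$ starting records, and at most $(G+1)^{J+1}\le e^{CJ\ln J}$ sequences $(\gamma_i)$ per chain. Each choice with $G$ gaps contributes at most $(3/4)^G\le2^{-J^2}$, which is smaller than the product in Eq.~\eqref{eq:bad}.

It remains to treat pairs with fewer than $2G$ gaps in total. Sort these as $g_1\le g_2\le\cdots$, and put $S_i=1+g_1+\dots+g_i$. Equation \eqref{eq:doubling} with $d=g_{i+1}-1$ gives $g_{i+1}\le S_i$, so $S_i$ at most doubles at each step. With $d=\ell$, it shows that the last $S_i$ exceeds $2^J$.

Thus the first indices at which $S_i>2^j$, for $j=0,\dots,J$, are distinct. The gap at the $j$th of these indices lies in $[2^j/(2G),2^j]$. By Eq.~\eqref{eq:w} it contributes a factor of at most $CG(2^{-j/2}+2^{j/2}/N)$. All other factors are at most one. This proves Eq.~\eqref{eq:bad}.

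\subsection*{2.4. A slow height in the bulk}

In the bulk, we choose
\begin{equation}
N=\lceil J^32^{J/2}\rceil,\qquad\Lambda=J^3N^2=2^{J+O(\ln J)} .\label{eq:bulk}
\end{equation}
We also count a configuration as bad if $u(\Lambda)-u(0)<\Lambda/2$. By Hoeffding's inequality, this adds a probability of at most $e^{-J^3/C}$. Since $\sum_{j=0}^J\min(j,J-j)=\lfloor J^2/4\rfloor$, Eq.~\eqref{eq:bad} gives
\begin{equation}
\Prob(\text{bad})\le\delta\equiv2^{-J^2/8+CJ\ln J}.\label{eq:delta}
\end{equation}

\emph{Claim.} If neither configuration of a move is bad, the position and level of the last survivor are unchanged.

\emph{Proof.} Section 2.2 covers every move except one that changes $y(0)$. For such a move, let $u_*$ be the larger of the two values of $u(0)$. The records with labels above $u_*$ are the same in both configurations. Tracing back as in Sec.~2.2, a disputed survivor above $u_*$ ends a rightward chain that starts within $\ell$ of $u_*$. Its label is therefore at most $u_*+G\ell$.

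On the other hand, follow the killers leftward from the last record. In each configuration, this gives a survivor with label at least $u(\Lambda)-G\ell\ge u_*+\Lambda/2-G\ell$. This exceeds $u_*+G\ell$, so the last survivors coincide. $\square$

\section*{3. RELAXATION ABOVE A SLOPED FLOOR}

\subsection*{3.1. The Poincar\'e inequality}

Fix $s\ge0$. For a path on $[0,n]$ with $h(0)=0$, let $\tau$ be the largest $x\le n$ such that $h(x')\ge sx'$ for all $x'\le x$. An \emph{$s$-cell} is the set of paths with a given $\tau$ and given heights on $[\tau,n]$. For a function $f$ and a set $S$, write $\var(S)=\min_\mu\Ex[\,|f-\mu|^2\,\mathbf 1_S]$. Let $\Theta(n,s)$ be the smallest constant such that
\begin{equation}
\sum_{s\text{-cells }S}\var(S)\le\Theta(n,s)\,\Dir(f)\label{eq:Theta}
\end{equation}
for all $f$, on all intervals of at most $n$ sites.

Disjoint subsets of $S$ have total $\var$ at most $\var(S)$. Each $s$-cell lies in an $s'$-cell if $s'\le s$, so $\Theta$ is nonincreasing in $s$. Each cell lies in a single sector. Hence $\Theta$ is finite and independent of the density, and Eq.~\eqref{eq:Theta} remains true when both sides are restricted to a union of sectors.

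We prove that, uniformly for $0\le s\le n^{-1/2}$,
\begin{equation}
\ln\Theta(n,s)\le\frac{(\ln n)^2}{4\ln2}-\frac{\ln^2(1+sn)}{2\ln2}+o\big((\ln n)^2\big).\label{eq:Poincare}
\end{equation}
The proof is a bisection \cite{CMRT} in which the slope is lowered slightly at each step. Fix $0<\epsilon<1/100$, take $n$ large, and set
\begin{gather*}
a=\lceil n/2\rceil,\qquad c=a+\lfloor\epsilon n\rfloor,\qquad b=c+\lfloor\epsilon n\rfloor,\qquad\lambda=\tfrac12+3\epsilon,\\
s'=(1-8\epsilon)s,\qquad\beta=\sqrt n\,(\ln n)^{1/4},\qquad\zeta=10\beta/\epsilon,\qquad\Theta'=\Theta(\lambda n,s').
\end{gather*}
Both $a/c$ and $c/b$ are at most $1-\epsilon$, and $b\le\lambda n$. Until Sec.~3.5 we assume that $s=0$ or $1/(\epsilon n)\le s\le n^{-1/2}$.

\subsection*{3.2. Two-block dynamics}

Fix an $s$-cell, $S$, with $\tau>b$, and write $j=h(c)$ and $z=h(b)$. We define two updates on $S$.

The \emph{left update} resamples the bridge on $[0,b]$ above $sx$. For the \emph{right update}, let $\psi_j(x)=\max\{sx,\,j-\zeta\}$, and let $\theta\le\tau$ be the largest $x$ such that $h\ge\psi_j$ on $[c,x]$. The update resamples the bridge on $[c,\theta]$ above $\psi_j$. We call it \emph{complete} if $\theta=\tau$. Each update picks a uniform element of the current class in a partition of $S$. We show that
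\begin{equation}
\var(S)\le C(\ln n)^2\Big[\sum_{\text{left classes }S'\subset S}\var(S')+\sum_{\text{right classes }S'\subset S}\var(S')\Big].\label{eq:twoblock}
\end{equation}

A \emph{round} is a left update followed by a right update. Put $M=\lceil(2/\epsilon)\ln(rn)\rceil+1$. Both floors are convex, so (F3) applies. From any initial state, with probability $1-o(1)$, every bridge sampled in the first $2M+2$ rounds stays within $\beta$ of its chord. We assume this in paragraphs \emph{a} and \emph{b}. After each left update we then have
\begin{equation}
j\le(1-\epsilon)z+\beta,\qquad h\ge j-2\beta\ \text{ on }[c,b].\label{eq:left}
\end{equation}
In particular, $\theta\ge b$.

\emph{a. A complete update occurs within $M$ rounds.---} If $\theta<\tau$, then $0\le h(\theta+1)<j-\zeta$. Hence $h(\theta)\le j$ and $z\ge\zeta-\beta\ge4\beta/\epsilon$. The new value of $h(b)$ obeys
\[
z'\le j+\beta\le(1-\epsilon)z+2\beta\le(1-\epsilon/2)z .
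\]
Since $z\le rn$ initially, this cannot happen $M$ times in a row.

\emph{b. All later updates are complete.---} Consider a complete update with $h(c)=j$. Let $z'$ be the resulting value of $h(b)$, and let $j'$ be the value of $h(c)$ after the next left update. By Eq.~\eqref{eq:left}, it suffices to show that $h\ge j'-\zeta$ on $[b,\tau]$.

If $h(\tau)\ge j$, the chord is nondecreasing, so $h\ge z'-2\beta\ge j'-3\beta$ there. If $h(\tau)<j$, then $z'\le j+\beta$, so $j'\le(1-\epsilon)j+2\beta\le\max\{j,\zeta\}$. In this case the floor itself gives $h\ge\max\{j-\zeta,0\}\ge j'-\zeta$.

\emph{c. Coupling.---} Run two copies independently for $M$ rounds. From then on, couple the values of $h(c)$ monotonically in each left update. Couple the values of $h(b)$ monotonically whenever both right updates are complete. Use identical samples whenever the two updates have the same law.

By (F2) and (F4), a left update gives $\Ex|j-\tilde\jmath|\le(1-\epsilon)|z-\tilde z|$, where tildes denote the second copy. In a complete update, (F2) shows that $h(b)$ increases stochastically with $j$, while $h(b)-j$ decreases. Hence such an update gives $\Ex|z-\tilde z|\le|j-\tilde\jmath|$.

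In round $2M+1$, the mean of $|j-\tilde\jmath|$, restricted to the event that all right updates after round $M$ were complete, is thus at most $rn(1-\epsilon)^M=o(1)$. If $j=\tilde\jmath$, a complete update followed by a left update makes the copies equal. So they agree after $2M+2$ rounds with probability at least $1/2$.

Let $P_1$ and $P_2$ be the orthogonal projections that represent the two updates. The coupling bounds the nontrivial eigenvalues of $P_1P_2$, and hence those of $P_1P_2P_1$, by $2^{-1/(2M+2)}$. For $f$ of mean zero on $S$, it follows that
\[
\|f\|/(CM)\le\|f\|-\|P_2P_1f\|\le\|f-P_1f\|+\|f-P_2f\| .
\]
This proves Eq.~\eqref{eq:twoblock}.

The left classes, together with the cells that have $\tau\le b$, are disjoint subsets of $s'$-cells of $[0,b]$, with the other sites fixed. Their total $\var$ is therefore at most $\Theta'\Dir(f)$.

\subsection*{3.3. Realizing the right update by allowed moves}

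The right update ignores the constraint. To realize it, we need a sufficiently low point to the left of $c$.

For $j\ge sc$, let $A_j$ be the set of paths from $(0,0)$ to $(c,j)$ above the lower line $s'x$. Partition the continuations on $[c,n]$ into sets $B$, according to $\theta$ and the heights on $[\theta,n]$. Every right class has the form $\{\omega\}\times B$ with $\omega\in A_j$.

Let $v$ be the minimum of $\omega$ on $[a,c]$, and let $x_*$ be the first point of $[a,c]$ where it is attained. Call $\omega$ \emph{good} if
\begin{equation}
{\rm(i)}\quad v\le\max\{s(2a-c),\,j-2\zeta\},\qquad{\rm(ii)}\quad h(x)\ge v+s'(x-x_*)\ \text{ on }[x_*,c].
\end{equation}
Condition (i) and $sn\le\zeta$ imply that the line in (ii) lies below $\psi_j$ on $[c,n]$. For good $\omega$, the set $\{\omega\}\times B$ therefore lies in one $s'$-cell of $[x_*,n]$.

The event that $x_*$ takes a given value is conserved by the moves of $[x_*,n]$, and these events are disjoint. Applying Eq.~\eqref{eq:Theta} on each of them gives
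\begin{equation}
\sum_{j,B}\ \sum_{\omega\ \rm good}\var(\{\omega\}\times B)\le\Theta'\Dir(f).\label{eq:good}
\end{equation}

Suppose that a fraction at least $p$ of each $A_j$ is good. Put $V_B=\sum_{\omega'\in B}\var(A_j\times\{\omega'\})$. Then
\begin{equation}
\sum_{\omega\in A_j}\var(\{\omega\}\times B)\le\var(A_j\times B)\le V_B+\frac2p\Big[V_B+\sum_{\omega\ \rm good}\var(\{\omega\}\times B)\Big].\label{eq:product}
\end{equation}
To see the second inequality, let $F$ be the average of $f$ over $A_j$. The quantity $\var(A_j\times B)$ equals $V_B$ plus the same quantity for $F$. Since $F$ does not depend on $\omega$, the latter may be computed on the good $\omega$ alone, at the cost of a factor $1/p$. There we write $F=f-(f-F)$.

Each $A_j$ is an $s'$-cell of $[0,c]$, so $\sum_{j,B}V_B\le\Theta'\Dir(f)$. Combining Eqs.~\eqref{eq:twoblock}, \eqref{eq:good} and \eqref{eq:product},
\begin{equation}
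\sum_{s\text{-cells }S}\var(S)\le\frac{C(\ln n)^2}{p}\,\Theta'\,\Dir(f).\label{eq:step}
\end{equation}

\subsection*{3.4. The fraction of good paths}

We show that one may take
\begin{equation}
p=\frac{1+sn}{\sqrt n}\,e^{-C\sqrt{\ln n}}.\label{eq:p}
\end{equation}

\emph{a. Condition (i).---} By (F3), $h(a)\le(1-\epsilon)j+\beta$ with probability at least $1/2$. If $j\ge3\zeta/\epsilon$, this already gives $v\le j-2\zeta$.

Otherwise, condition on such a value of $h(a)$. Both endpoints of the bridge on $[a,c]$ are then below $4\zeta/\epsilon$. By (F2), raising them to the first lattice heights above $4\zeta/\epsilon$ makes the event $v\le s(2a-c)$ less likely. Its probability is then at least the probability that the raised bridge, with no floor, has its minimum in the band $[s'c,\,s(2a-c)]$. This band has width at least $2\epsilon sn$. By our assumption on $s$, it contains at least $(1+sn)/C$ integers.

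Fix an integer $v$ in the band. There are at least $n/C$ points $x$ in the middle third of $[a,c]$ for which $(x,v)$ is on the lattice. By Stirling's formula, the bridge passes through each such point with probability at least $n^{-1/2}e^{-C\sqrt{\ln n}}$. Given this, (F1) shows that it stays strictly above $v$ on each side with probability at least $1/(C\sqrt n)$, independently. These events are disjoint for different $(x,v)$. Summing them gives a probability of the form \eqref{eq:p}.

\emph{b. Condition (ii).---} This is automatic if $s=0$. If $s>0$, condition on $x_*$ and on the path up to $x_*$, and suppose that (i) holds. Then $d=j-v\ge2s(c-a)>0$. The rest of the path is uniform on a set of bridges that rise by $d$ and stay weakly above $v$. This set contains all bridges satisfying (ii), because $v\ge s'x_*$. The two bounds for rising bridges in (F1) show that (ii) has conditional probability at least $1/[2r(r+1)^2]$. This proves Eq.~\eqref{eq:p}.

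\subsection*{3.5. Iteration}

Apply Eqs.~\eqref{eq:step} and \eqref{eq:p} to every length between $\lambda n$ and $n$. For $s=0$ or $2/(\epsilon n)\le s\le n^{-1/2}$, we obtain
\begin{equation}
\Theta(n,s)\le e^{C\sqrt{\ln n}}\,\frac{\sqrt n}{1+sn}\;\Theta\big(\lambda n,(1-8\epsilon)s\big).
\end{equation}
We iterate this down to a length of order one. Once the product of slope and length drops below $2/\epsilon$, we replace the slope by zero, using monotonicity. Summing the logarithms of the prefactors gives
\begin{equation}
\ln\Theta(n,s)\le\frac{(\ln n)^2}{4\,|\ln\lambda|}-\frac{\ln^2(1+sn)}{2\,|\ln[\lambda(1-8\epsilon)]|}+C(\ln n)^{3/2}.
\end{equation}
Since $\epsilon$ is arbitrary, Eq.~\eqref{eq:Poincare} follows. We need two cases of it:
\begin{equation}
\ln\Theta(n,0)\le\frac{1+o(1)}{4\ln2}(\ln n)^2,\qquad\ln\Theta_*(n)\le\frac{1+o(1)}{8\ln2}(\ln n)^2,\qquad\Theta_*(n)\equiv\Theta(n,n^{-1/2}).\label{eq:cases}
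\end{equation}

\section*{4. THOULESS TIME AND TRANSPORT}

\subsection*{4.1. Thouless time}

Each $\Bal(n,\kappa)$ is a $0$-cell. By Sec.~1.1, $1/\Delta\le\Theta(L,0)$, and Eq.~\eqref{eq:cases} gives the upper bound in Eq.~\eqref{eq:gap}.

For the lower bound, take any nonempty sector $\Bal(L,\kappa)$ with $\kappa=O(\sqrt L)$. In Sec.~2, choose $\Lambda=\lfloor L/(2r+2)\rfloor$ and $N=L$, and let $\ell$ be the largest power of two strictly below $\Lambda$. In this sector, the records are exactly the zeros of $y$. Let $f$ be the indicator that the configuration is in the sector and $\Lambda$ is a survivor.

Then $f=1$ on paths of the sector whose first return to zero is at $i=\Lambda$, and $f=0$ on those with no interior zero. Both sets have probability at least $L^{-C}$, by (F1) and Stirling's formula. The height $y(0)$ never changes, so Eq.~\eqref{eq:bad} gives $\Dir(f)\le L\,\Prob(\text{bad})\le2^{-J^2/4+CJ\ln J}$. By the variational principle for the gap, in this sector
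\begin{equation}
\ln\frac1\Delta\ge\frac{(\ln L)^2}{4\ln2}-C\ln L\,\ln\ln L .
\end{equation}
This proves Eq.~\eqref{eq:gap}.

\subsection*{4.2. Spreading at the critical density}

\emph{a. Upper bound.---} Use the parameters \eqref{eq:bulk}. Let $\Phi_x$ be the height $h$ at the last survivor of the window that starts at $x$, and put $\phi_x=\Phi_x-h(x)$. Then $\phi_x$ depends only on the sites of the window. Also $|\phi_x|\le C\Lambda$, and $\Ex\phi_x^2\le C\Lambda$ by Doob's inequality. In Eq.~\eqref{eq:var}, take
\begin{equation}
g_k=L^{-1/2}\sum_xe^{ikx}(\Phi_x-\Phi_{x-1})=f_k+(1-e^{ik})L^{-1/2}\sum_xe^{ikx}\phi_x .
\end{equation}
Disjoint windows are independent, so $\|f_k-g_k\|^2\le Ck^2\Lambda^2$.

A given move affects at most $C\Lambda$ of the $\Phi_x$. By Sec.~2.4, it changes each with probability at most $2\delta$, and by at most $C\Lambda$. Hence $\Dir(g_k)\le Ck^2\Lambda^4\delta$. Equation \eqref{eq:smallk} gives
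\begin{equation}
\sigma^2(t)\le C\big(\Lambda^2+t\Lambda^4\delta\big).\label{eq:sigmaup}
\end{equation}
Choose the smallest large $J$ with $t\Lambda^3\delta\le1$. Then $\sigma(t)\le C\Lambda$, and $\ln\Lambda\simeq\sqrt{8\ln2\,\ln t}$ by Eq.~\eqref{eq:delta}.

\emph{b. Lower bound.---} Let $n$ be the largest integer with $n^2\Theta_*(n)\le t$. By Eq.~\eqref{eq:cases}, $\ln n\ge(1-o(1))\sqrt{8\ln2\,\ln t}$. Put $s=n^{-1/2}$, and let $\alpha$ be the first minimizer of $h(x)-sx$ on $[0,n]$, with $h(0)=0$.

Let $\Pi$ be the conditional expectation given $\alpha$, the path on $[0,\alpha]$, the height $h(n)$, and the sites outside the interval. Its classes are $s$-cells of $[\alpha,n]$. Summing Eq.~\eqref{eq:Theta} over $\alpha$,
\begin{equation}
\|g-\Pi g\|^2\le n\,\Theta_*(n)\,\Dir_{[0,n]}(g).\label{eq:box}
\end{equation}

Let $X=\sum_{x=1}^nx\eta_x=nh(n)-\sum_{x<n}h(x)$ and $\Psi=X-\Pi X$. We first show that $\|\Psi\|^2\ge n^3/C$. With probability at least $1/C$, both $h(\lfloor n/3\rfloor)$ and $h(n)$ lie in $[2\sqrt n,3\sqrt n]$. Fix the path up to $\lfloor n/3\rfloor$ and the final height. All continuations that stay above $\sqrt n$ belong to one class of $\Pi$. After rescaling, the continuation converges to a Brownian bridge, uniformly over these endpoints. That bridge stays above height one with positive probability, and its area is not constant on this event. Since areas scale as $n^{3/2}$, the bound follows.

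Let $\Psi_k$ be the Fourier sum of the translates of $\Psi$, normalized like $f_k$. Since $\Psi$ is orthogonal to $h(n)$ and independent of the outside sites,
\[
|\langle\Psi_k,f_k\rangle|=|k|\,\|\Psi\|^2+O(k^2),\qquad\|\Psi_k\|^2\le2n\|\Psi\|^2 .
\]
Since $\Pi\Psi=0$, Eq.~\eqref{eq:box} and the Cauchy-Schwarz inequality give $|\langle\Psi_k,g\rangle|^2\le\|\Psi\|^2n^2\Theta_*(n)\,\Dir(g)$ for any $g$. Writing $f_k=(f_k-g)+g$, we find
\[
|\langle\Psi_k,f_k\rangle|^2\le(2n+1)\,\|\Psi\|^2\,W_t(f_k).
\]
Thus $\sigma^2(t)\ge\|\Psi\|^2/(Cn)\ge n^2/C$. This proves Eq.~\eqref{eq:sigma}.

\subsection*{4.3. Return probability}

Here we use the positivity of the operator $e^{-tH}$. We keep the choices of $\Lambda$ and $n$ from Sec.~4.2.

\emph{a. Lower bound.---} Let $I$ be the indicator that the last survivor of a window is at $i=\Lambda$, and let $\pi=\Ex I$. This event occurs whenever $y(\Lambda)$ is a strict minimum of $y$, so $\pi\ge\Lambda^{-1/2}/C$ by the cycle lemma.

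A record entered by a flat step is killed at stage one, by Eq.~\eqref{eq:rule}. So $I=1$ forces the last step of $y$ to be $-1$, and the last site, $x$, of the window is empty. Hence $\langle\eta_x,I\rangle=-\pi$. By Sec.~2.4, $\|I-e^{-tH}I\|^2\le t\Dir(I)\le Ct\Lambda\delta\le C\Lambda^{-2}$. The Cauchy-Schwarz inequality gives
\begin{equation}
\langle\eta_x,e^{-tH}\eta_x\rangle\ge\frac{\langle\eta_x,e^{-tH}I\rangle^2}{\langle I,e^{-tH}I\rangle}\ge\frac{(\pi-C/\Lambda)^2}{\pi}\ge\frac1{C\sqrt\Lambda}.\label{eq:retlow}
\end{equation}

\emph{b. Upper bound.---} Put $\Psi'=\eta_n-\Pi\eta_n$. Since $\Dir(e^{-tH}\Psi')\le C/t$, Eq.~\eqref{eq:box} gives $\langle\Psi',e^{-tH}\Psi'\rangle\le C\sqrt{n\Theta_*(n)/t}$. Hence
\begin{equation}
\Corr(0,t)\le C\|\Pi\eta_n\|^2+C/\sqrt n .\label{eq:retup}
\end{equation}

Let $d=h(n)-h(\alpha)-s(n-\alpha)$ and $w=\lfloor d^2/(3\ln n)^2\rfloor$. Both are constant on the classes of $\Pi$. Except with probability $o(1/n)$, we have $|h(x)-h(x')|\le\sqrt{|x-x'|}\,\ln n$ throughout $[0,n]$. On this event $w\le n-\alpha$. Every cyclic shift of the last $w$ sites then keeps the last $w$ heights within $2d/3$ of $h(n)$, so it stays in the same class.

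If $w\ge1$, the average of $\eta_n$ over these shifts is at most $\ln n/\sqrt w$ in modulus. Refining a partition can only increase the norm of a conditional expectation. Therefore
\begin{equation}
\|\Pi\eta_n\|^2\le C\,\Ex\min\{1,\,(\ln n)^4/d^2\}+o(1/n).\label{eq:mean}
\end{equation}

Now $d$ is distributed as $\max_{0\le i\le n}Z_i$, where $Z_i=\eta_1+\dots+\eta_i-si$. Let $\gamma>0$ solve $\Ex e^{\gamma(\eta_1-s)}=1$, so that $\gamma\simeq2s/r$. Optional stopping gives, for $d_0\ge0$,
\[
e^{-\gamma(d_0+r)}\le\Prob\big(\sup_{i\ge0}Z_i>d_0\big)\le e^{-\gamma d_0}.
\]
Since $Z_n\le-\sqrt n$ with probability at least $1/C$, the upper bound shows that $\Prob(\sup_{i>n}Z_i\le0)\ge1/C$. Decreasing events are positively correlated under a product measure \cite{Harris}. Hence
\[
\Prob(d\le d_0)\le C\,\Prob\big(\sup_{i\ge0}Z_i\le d_0\big)\le C(1+d_0)/\sqrt n .
\]
Equations \eqref{eq:retup} and \eqref{eq:mean} now give $\Corr(0,t)\le C(\ln n)^2/\sqrt n$. Together with Eq.~\eqref{eq:retlow}, this proves Eq.~\eqref{eq:return}.

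\subsection*{4.4. Diffusion constant}

We now work at density $\rho>\rho_c$, where the mean step, $m=(r+1)(\rho-\rho_c)$, is small and positive.

\emph{a. Upper bound.---} Take the largest $J$ in Eq.~\eqref{eq:bulk} with $\Lambda\le m^{-2}$, so that $J\simeq2\log_2(1/m)$. On a window, the likelihood ratio with respect to density $\rho_c$ is
\[
\prod_x(1+m\eta_x/r)\le\exp\Big(\frac mr\sum_x\eta_x\Big).
\]
By Hoeffding's inequality, $\sum_x\eta_x\le J^{3/2}\sqrt\Lambda$ except with probability $e^{-J^3/C}$. So the bad set has probability at most $\delta'=e^{J^{3/2}}\delta+e^{-J^3/C}$ at density $\rho$. Repeating the derivation of Eq.~\eqref{eq:sigmaup} and letting $t\to\infty$,
\begin{equation}
D\le C\Lambda^4\delta'=2^{-(1+o(1))J^2/8}=\exp\Big[-\frac{1+o(1)}{2\ln2}\ln^2m\Big].\label{eq:Dup}
\end{equation}

\emph{b. Lower bound.---} We realize an unconstrained exchange of sites $0$ and $1$ by allowed moves. Put $s=m/2$. Let $\nu$ be the least $n\ge1$ such that $h(x)\ge h(-n)+s(x+n)$ on $[-n,1]$, both before and after the exchange.

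If $h(-1)-h(-n)\ge s(n+1)+2$, the minimizer of $h(x)-sx$ on $[-n,-1]$ has this property, so $\nu\le n$. Hoeffding's inequality gives $\Prob(\nu\ge n)\le Ce^{-m^2n/C}$. When $\nu=n$, the two configurations lie in the same $s$-cell of $[-n,1]$. For any $g$, therefore,
\[
|\langle\eta_0-\eta_1,g\rangle|\le C\,\Ex|g(\eta^0)-g(\eta)|\le C\sum_{n\ge1}\big[\Prob(\nu=n)\,\Theta(n+1,s)\,\Dir_{[-n,1]}(g)\big]^{1/2}.
\]
On the ring we stop the sum at $n=L/2$. The remainder is $\|g\|$ times a factor exponentially small in $L$, and it drops out as $L\to\infty$. Summing over translates,
\begin{equation}
|1-e^{ik}|\,|\langle f_k,g\rangle|\le CA\sqrt{\Dir(g)},\qquad A=\sum_{n\ge2}\big[n\,e^{-m^2n/C}\,\Theta(n,s)\big]^{1/2}.
\end{equation}
We also have $\|f_k\|^2\le\|f_k\|\,\|f_k-g\|+|\langle f_k,g\rangle|$. As $k\to0$, these two bounds give $W_t(f_k)\ge k^2t/(CA^2)$. Hence $D\ge1/(CA^2)$.

By monotonicity, $\Theta(n,s)\le\Theta_*(\max\{n,\lceil s^{-2}\rceil\})$. By Eq.~\eqref{eq:cases}, the terms of $A$ with $n>m^{-2}\ln^3(1/m)$ have a bounded sum. There are only polynomially many other terms, so
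\[
\ln A^2\le\frac{1+o(1)}{8\ln2}\,\ln^2(m^{-2})=\frac{1+o(1)}{2\ln2}\,\ln^2m .
\]
Together with Eq.~\eqref{eq:Dup}, this proves Eq.~\eqref{eq:D}.

\end{document}
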